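\documentclass[a4paper]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\DeclareMathOperator{\Logic}{Logic}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\idim}{idim}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbf C}
\newcommand{\KK}{\mathbf K}
\newcommand{\Lo}{\mathcal L}
\newcommand{\St}{\mathcal S}
\newcommand{\oc}{\mathring c}
\newcommand{\wh}{\widehat}
\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
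\renewcommand{\phi}{\varphi}

\title{The topological content of polyhedral logics:\\ the Homotopy Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In polyhedral semantics, intuitionistic formulas are evaluated in the open subpolyhedra of a compact polyhedron. We determine which features of the polyhedron its logic depends on. Our first main result, the Homotopy Criterion, characterises inclusion between the logics of polyhedra by the existence of continuous maps between their links, subject to conditions which are invariant under stratified homotopy. It describes all polyhedrally-complete logics in homotopy-theoretic terms, and shows that the logic of a polyhedron is an invariant of its stratified homotopy type.

Our second main result is that homeomorphic polyhedra of dimension at most four have the same logic, whereas in every higher dimension there are homeomorphic polyhedra which a propositional formula tells apart. We also embed the homotopy classification of closed simply connected PL manifolds into the classification of polyhedrally-complete logics.
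\end{abstract}

\section{Introduction}

When formulas are evaluated in arbitrary open sets, the Euclidean spaces of positive dimension all have the same logic, by the theorem of McKinsey and Tarski \cite{MT44}. Polyhedral semantics was designed to let formulas say more. One takes a compact polyhedron $P$ and admits as truth values only the complements of its subpolyhedra. Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP18} showed that the resulting intermediate logic $\Logic(P)$ determines the dimension of $P$. The question behind the subject is how much else it determines.

Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{ABGM24} observed that $\Logic(P)$ is invariant under piecewise-linear (PL) homeomorphisms. They called a logic \emph{polyhedrally-complete} when it is the logic of a class of polyhedra, characterised such logics by their Nerve Criterion, and found infinitely many examples, all expressing local connectedness properties. They proposed the classification of polyhedrally-complete logics as a goal. The same authors later axiomatised the logic of convex polyhedra \cite{ABGM23}. Dekker \cite{Dek23} proved that the logic of a PL manifold depends only on its dimension, that there are continuum many polyhedrally-complete logics, and that p-morphisms between simplicial complexes lift to subdivisions. Building on the last result, Gabelaia and Tognetti \cite{GT26} characterised the definable classes of polyhedra by closure under finite disjoint unions and up-reductions onto face posets.

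These characterisations are combinatorial. They do not say what it means for the topology of two polyhedra that some triangulation of one maps p-morphically onto a triangulation of the other. In particular, to our knowledge it was not known whether homeomorphic polyhedra have the same logic.

We answer both questions. A polyhedron is canonically partitioned into manifolds, its intrinsic strata. We call a continuous map \emph{dominating} if the preimages of the strata are polyhedral and satisfy two dimension inequalities (Definition~\ref{def:dom}). Such a map need not be PL, open or surjective, and it remains dominating under every homotopy which moves points within strata. Our first main result is the \emph{Homotopy Criterion} (Theorem~\ref{thm:criterion}): a polyhedron $Q$ validates the logic of a class $\CC$ if and only if every link of $Q$ receives a dominating map from a link of a member of $\CC$. Consequently the polyhedrally-complete logics correspond bijectively to classes of polyhedra with a closure property in which neither formulas nor frames appear (Corollary~\ref{cor:classification}). It also follows that $\Logic(P)$ depends only on the stratified homotopy type of $P$ (Theorem~\ref{thm:homotopy}).

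The intrinsic strata are defined by the PL structure, and a homeomorphism need not respect them. Our second main result locates the dimension at which logic begins to notice this: \emph{the logic of an $n$-dimensional polyhedron is a topological invariant if and only if $n\leq4$} (Theorems~\ref{thm:four} and~\ref{thm:five}). From dimension five on, a single propositional formula can witness the failure of the Hauptvermutung.

Finally, we show that homotopy theory cannot be removed from the classification. To each closed connected orientable PL $m$-manifold $M$, with $m\geq 3$, we attach a polyhedron $X(M)$ such that $\Logic(X(M))\sse\Logic(X(N))$ exactly when there is a map $M\to N$ of degree $\pm1$ (Theorem~\ref{thm:degree}). For simply connected manifolds, $\Logic(X(M))$ is therefore a complete invariant of homotopy type. An explicit list of the polyhedrally-complete logics would have to contain a list of these homotopy types.

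Section~\ref{sec:prelim} collects background, and Section~\ref{sec:dom} introduces dominating maps. The Homotopy Criterion is proved in Section~\ref{sec:criterion}. Section~\ref{sec:invariance} contains the invariance theorems, and Section~\ref{sec:separation} the results on $X(M)$, including the counterexamples in dimension five and above. We work with intermediate logics; since the modal logic of a polyhedron is determined by the same finite posets, the results hold for it as well.

One question which we leave open is whether each class of mutually dominating polyhedra has a canonical simplest member, as each class of homomorphically equivalent finite graphs has a core. That would turn the criterion into a normal form.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{CZ97} for intermediate logics and \cite{RS72} for PL topology.

\subsection{Polyhedra, joins and links}

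Polyhedra are compact and may be empty. A triangulation is identified with its poset of non-empty simplices, and $\Sd$ denotes barycentric subdivision. For a simplex $\sigma$ we write $\sigma^\circ$ for its relative interior (an \emph{open simplex}), $\wh\sigma$ for its barycentre, $\lk\sigma$ for its link and $U_\sigma$ for its open star. The \emph{carrier} of a point is the simplex whose relative interior contains it. Points of a join $X*Y$ are written $ax+by$, with $a,b\geq0$ and $a+b=1$. The cone $cK$ has vertex $o$, the open cone is $\oc K=cK\setminus K$, and $\Susp K=S^0*K$ is the suspension, with its two \emph{poles}.

A subset of a polyhedron is \emph{polyhedral} if it is a union of open simplices of some triangulation. One triangulation can be chosen to serve for finitely many such sets. The \emph{local dimension} $\dim_xY$ is the least value of $\dim(V\cap Y)$ over neighbourhoods $V$ of $x$, where $\dim\es=-1$. We do not require $x\in Y$.

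A monotone map $f\colon\Sigma\to\Theta$ between triangulations induces a simplicial map $|f|\colon\Sd\Sigma\to\Sd\Theta$, given by $\wh\rho\mapsto\wh{f(\rho)}$. It sends $\rho^\circ$ into $f(\rho)^\circ$.

\begin{theorem}[Cancellation of suspensions]\label{thm:cancel}
If $\Susp K$ and $\Susp L$ are PL homeomorphic, then so are $K$ and $L$.
\end{theorem}

\begin{proof}
See \cite{Mor70}, and also \cite{Arm67}.
\end{proof}

Call a polyhedron $L$ \emph{a link of} $P$ if $\R^j\times\oc L$ is PL homeomorphic to an open subset of $P$ for some $j\geq0$. For instance, $L$ is a link of $\Susp L$.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item Up to PL homeomorphism, the links of $P$ are the links of simplices in triangulations of $P$.
\item If $L$ is a link of $P$, then so is every link of $\Susp L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $U_\sigma\cong\R^{\dim\sigma}\times\oc(\lk\sigma)$. Conversely, given an open set $\R^j\times\oc L$, triangulate $P$ so that some $j$-simplex $\sigma$ lies in $\R^j\times\{o\}$. The link of the point $\wh\sigma$ is the $j$-fold suspension both of $L$ and of $\lk\sigma$, and Theorem~\ref{thm:cancel} applies.

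(2) An open set $\R^i\times\oc K$ in $\Susp L$ can be shrunk so as to miss a pole, and then it lies in a copy of $\oc L$. Now multiply by $\R^j$.
\end{proof}

\subsection{Polyhedral semantics}

The complements of the subpolyhedra of $P$ form a Heyting algebra, whose logic is $\Logic(P)$. For a class $\CC$ we put $\Logic(\CC)=\bigcap_{P\in\CC}\Logic(P)$. In a poset, let ${\uparrow}x=\{y\mid y\geq x\}$ and ${\Uparrow}x=\{y\mid y>x\}$. A map $f$ of posets is a \emph{p-morphism} if $f({\uparrow}x)={\uparrow}f(x)$ for all $x$. Surjective p-morphisms preserve validity. In a triangulation, ${\Uparrow}\sigma$ is isomorphic to the face poset of $\lk\sigma$.

\begin{proposition}\label{prop:logic}
\begin{enumerate}
\item A formula is valid on $P$ if and only if it is valid on all triangulations of $P$, viewed as Kripke frames.
\item Every subdivision of a triangulation maps p-morphically onto it.
\item For each finite poset $F$ with root $\bot$ there is a formula $\chi(F)$, the Jankov-Fine formula, such that a finite poset $G$ refutes $\chi(F)$ if and only if some ${\Uparrow}x\sse G$ maps p-morphically onto $F\setminus\{\bot\}$.
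\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[\S3.2]{ABGM24} for (1) and, in dual form, (2). For (3) see \cite[\S9.4]{CZ97} and \cite[\S6.2]{ABGM24}.
\end{proof}

\subsection{Strata and branches}

The \emph{intrinsic dimension} $\idim q$ of a point $q\in Q$ is the largest $d$ such that $q$ has an open neighbourhood PL homeomorphic to some $\R^d\times\oc K$, with $q$ at $(0,o)$; see \cite{Arm67,Aki69}. It is constant on the open simplices of every triangulation. In a neighbourhood which realises $d=\idim q$, it equals $d$ on $\R^d\times\{o\}$, and it is constant and larger than $d$ on the product of $\R^d$ with each open ray of the cone.

Let $\Theta$ be a triangulation of $Q$ and $A$ a subcomplex. The \emph{stratification} $\St(\Theta,A)$ is the partition of $Q$ whose members, the \emph{strata}, are the open simplices of $A$ and the components of the sets $\{q\notin|A|\mid\idim q=i\}$. We use the word only for partitions of this form. The case $A=\es$ is the \emph{intrinsic stratification}, which does not depend on $\Theta$. The case $A=\Theta$ is the partition into open simplices.

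Each stratum $S$ is a connected manifold and a union of open simplices of $\Theta$. Each $q\in S$ lies in arbitrarily small \emph{charts}. These are open sets $N$, identified PL with $\R^{\dim S}\times\oc K$, such that $S\cap N=\R^{\dim S}\times\{o\}$ and every other stratum meets $N$ in the product of $\R^{\dim S}$ with a union of open rays. If $S=\tau^\circ$ with $\tau\in A$, then $U_\tau$ is a chart. All other strata which meet a chart have larger dimension than $S$.

The \emph{branches} at $q$ are the components of the sets $S'\cap N$, for strata $S'\neq S$. Shrinking a chart radially induces a bijection on branches, and any two charts at $q$ can be shrunk into each other. So, as germs at $q$, the branches do not depend on $N$. One chart displays the branches at all points of $S\cap N$.

\section{Dominating maps}\label{sec:dom}

\begin{definition}\label{def:dom}
Let $\St$ be a stratification of $Q$. A continuous map $\phi\colon P\to Q$ is \emph{$\St$-dominating} if the following hold for every stratum $S$.
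\begin{enumerate}[label=(D\arabic*)]
\item The set $\phi^{-1}(S)$ is polyhedral.
\item $\dim\phi^{-1}(S)\geq\dim S$.
\item For every $x\in\phi^{-1}(S)$ and every branch $\beta$ at $\phi(x)$,
\[
\dim_x\phi^{-1}(\beta)-\dim_x\phi^{-1}(S)\ \geq\ \dim\beta-\dim S .
\]
\end{enumerate}
We say that $P$ \emph{dominates} $Q$ if there is such a map for the intrinsic stratification.
\end{definition}

Condition (D3) says that $\phi$ reaches every branch, and that passing to preimages does not decrease codimension. For example, an interval does not dominate a tripod, since no point of it can reach three branches. On the other hand, every map from a polyhedron of dimension at least $m$ to a closed connected PL $m$-manifold is dominating, even a constant one.

A homotopy $\phi_s\colon P\to Q$ is \emph{stratified} if each path $s\mapsto\phi_s(x)$ stays in one stratum.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
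\item Given \textup{(D1)}, it suffices to verify \textup{(D3)} for $x$ in a dense subset of $\phi^{-1}(S)$.
\item A map which is stratified homotopic to an $\St$-dominating map is $\St$-dominating.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e=\dim_x\phi^{-1}(S)$. Then $x$ lies in the closure of an open $e$-simplex which is open in $\phi^{-1}(S)$. This simplex contains points $x'$ of the dense set arbitrarily close to $x$. For these, $\beta$ is also a branch at $\phi(x')$, and $\dim_x\phi^{-1}(\beta)\geq\dim_{x'}\phi^{-1}(\beta)\geq e+\dim\beta-\dim S$.

(2) The preimages of strata do not change, so only (D3) is at issue. Fix $x$ and $s_0$, and a chart $N$ at $\phi_{s_0}(x)$. There is a neighbourhood $V$ of $x$ with $\phi_s(V)\sse N$ for all $s$ in an interval around $s_0$. During this interval no point of $V$ changes branch, so $V\cap\phi_s^{-1}(\beta)$ is independent of $s$. Hence the truth of (D3) at $x$ is locally constant in $s$.
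\end{proof}

\section{The Homotopy Criterion}\label{sec:criterion}

We can now state our first main result.

\begin{theorem}[The Homotopy Criterion]\label{thm:criterion}
Let $\CC$ be a class of polyhedra and $Q$ a polyhedron. Then $\Logic(\CC)\sse\Logic(Q)$ if and only if every link of $Q$ is dominated by a link of a member of $\CC$.
\end{theorem}

The passage from logics to p-morphisms uses Jankov-Fine formulas, as in \cite{ABGM24,Dek23,GT26}. The substance lies in the next theorem.

\begin{theorem}\label{thm:realisation}
For polyhedra $P$ and $Q$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ dominates $Q$.
\item There is an $\St$-dominating map $P\to Q$ for some stratification $\St$.
\item Every triangulation of $Q$ is a p-morphic image of a triangulation of $P$.
\item Some triangulation of $Q$ is a p-morphic image of a triangulation of $P$.
\end{enumerate}
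\end{theorem}

The equivalence of (c) and (d) is due to Dekker \cite[Theorem~4.1]{Dek23}, with surjectivity supplied in \cite[Proposition~1.2.12]{GT26}; we do not use it. To get from (a) to (c) we turn the simplices of the triangulation into strata one at a time. At each step we push `fingers' of $P$ across the new simplex, and then make the map transverse to it by a generic translation. Both moves are adapted from classical transversality arguments. Sections~\ref{ss:PL}--\ref{ss:end} carry this out, and Section~\ref{ss:endcrit} deduces the criterion.

\subsection{From continuous maps to PL maps}

The following lemma is a form of filtered simplicial approximation, for which see \cite[\S1.3]{Waa21} and \cite{DW21}. We give a direct proof of what we need.

\begin{lemma}\label{lem:approx}
A continuous map $\phi\colon P\to Q$ which satisfies \textup{(D1)} for $\St(\Theta,A)$ is stratified homotopic to a PL map.
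\end{lemma}

\begin{proof}
The \emph{level} of a point of $Q$ is the dimension of its stratum, and the level of $x\in P$ is that of $\phi(x)$. The strata are the components of the level sets, so a homotopy which preserves levels is stratified. The points of level at most $i$ form a subcomplex of $\Theta$ and a subpolyhedron $P_i$ of $P$. We work in $\Sd\Theta$, where the level of a point is the largest level of a vertex of its carrier. For a vertex $w$ of $\Sd\Theta$, let $\phi_w\colon P\to[0,1]$ be the corresponding barycentric coordinate of $\phi$, and let $V_w=\{\phi_w>0\}$.

We first make every $V_w$ polyhedral, by induction on the level of $w$. Suppose this done below level $i$. Choose a triangulation $\Sigma$ of $P$ in which all $P_j$, and all $V_w$ with $w$ of level below $i$, are unions of open simplices. Let $C$ be the union of the simplices of $\Sd\Sigma$ which miss $P_{i-1}$. Grouping barycentric coordinates in $\Sd\Sigma$, write each $x\notin P_{i-1}$ as
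\[
x=(1-\lambda(x))\,x'+\lambda(x)\,p(x),\qquad x'\in P_{i-1},\quad p(x)\in C,\quad 0<\lambda(x)\leq1,
\]
the first term being absent when $x\in C$. The function $\lambda$ extends continuously by $0$ to $P_{i-1}$. The points $p_s(x)=(1-s)x+sp(x)$, for $s\in[0,1]$, all have the same carrier in $\Sigma$. Moreover $p^{-1}(Y)$ is polyhedral for each polyhedral $Y\sse C$, because a subdivision of $C$ extends to $\Sd\Sigma$ by joins. Put
\[
a^s_w(x)=\begin{cases}
\phi_w(x)&\text{if $w$ has level below $i$,}\\
\lambda(x)\,\phi_w(p_s(x))&\text{otherwise,}
\end{cases}
\]
reading the second line as $0$ on $P_{i-1}$. These functions are continuous in $(x,s)$. They are positive exactly at the vertices of the carrier of $\phi(p_s(x))$, or of $\phi(x)$ if $x\in P_{i-1}$. Divided by their sum, they therefore define a level-preserving homotopy. Its initial map has the same carriers as $\phi$, and is joined to $\phi$ by a linear homotopy.

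The open sets $V_w$ with $w$ of level $i$ cover the compact set $C\cap P_i$. For these $w$, choose PL functions $f_w\geq0$ on $C$ such that the sets $\{f_w>0\}\sse V_w$ still cover $C\cap P_i$. Deform $a^1_w$ linearly into $\lambda\cdot(f_w\circ p)$, again dividing by the sum of all coordinates. No new coordinate becomes positive, and the largest level with a positive coordinate is unchanged. So this is a stratified homotopy. At its end $V_w$ has become the polyhedral set $p^{-1}\{f_w>0\}$, and the sets belonging to lower levels are as before. This completes the induction.

Now the preimages of all open simplices of $\Sd\Theta$ are polyhedral. For a suitable triangulation $\Sigma$ there is thus a monotone $f\colon\Sigma\to\Sd\Theta$ with $\phi(\rho^\circ)\sse f(\rho)^\circ$ for all $\rho$. The linear homotopy from $\phi$ to $|f|$ is stratified.
\end{proof}

A PL map can be altered at will near a point, within the stratum concerned.

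\begin{lemma}\label{lem:move}
Let $\psi\colon E\to Q$ be a PL map of polyhedra, and let $O\sse E$ and $U\sse Q$ be open with $\psi(O)\sse U$. Let $\beta$ be a component of $S\cap U$ for a stratum $S$, let $\delta\sse O$ be a simplex with $\psi(\delta)\sse\beta$, and let $\theta\colon\delta\to\beta$ be PL. Then there is a stratified homotopy $\psi_s$ from $\psi$ to a PL map which agrees with $\theta$ near $\wh\delta$ in $\delta$. It is stationary outside a compact subset of $O$, and $\psi_s(O)\sse U$.
\end{lemma}

\begin{proof}
Let $N=\R^d\times\oc K\sse U$ be a chart at a point of $\beta$. On $O\cap\psi^{-1}(N)$ we may add to the $\R^d$-coordinate of $\psi$ any compactly supported PL function, and the linear homotopy in this coordinate is stratified. Since $\beta$ is connected, there is a chain of such charts from $\psi(\wh\delta)$ to $\theta(\wh\delta)$ in which consecutive members share a point of $\beta$. Move the image of $\wh\delta$ along the chain, one chart at a time. In the last chart, add a function which equals $\theta-\psi$ near $\wh\delta$ in $\delta$.
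\end{proof}

\subsection{Normal coordinates}\label{ss:normal}

Until the end of Section~\ref{ss:step} we fix a stratification $\St=\St(\Theta,A)$ of $Q$ and a simplex $\sigma\in\Theta\setminus A$ whose proper faces all lie in $A$. Let $S$ be the stratum containing $\sigma^\circ$, and put
\[
d=\dim S,\qquad k=d-\dim\sigma,\qquad\St'=\St(\Theta,A\cup\{\sigma\}).
\]
Thus $\St'$ replaces $S$ by $\sigma^\circ$ and the components of $S\setminus\sigma^\circ$. If $k=0$ then $\sigma^\circ$ is open and closed in $S$, and $\St'=\St$. So we assume $k\geq1$.

Let $\R^d\times\oc K$ be a chart at $\wh\sigma$. Comparing links of this point gives $\partial\sigma*\lk\sigma\cong S^{d-1}*K$, whence $\lk\sigma\cong S^{k-1}*K$ by Theorem~\ref{thm:cancel}. We may therefore fix a PL identification
\[
D:=\wh\sigma*\lk\sigma\ \cong\ [-1,1]^k\times cK
\]
under which $\wh\sigma=(0,o)$ and $D\setminus\lk\sigma=(-1,1)^k\times\oc K$. Let $B=(-1,1)^k\times\{o\}$, regarded also as a subset of $\R^k$. The closed star of $\sigma$ is $\partial\sigma*D$. Define $\nu\colon U_\sigma\to D\setminus\lk\sigma$ by $\nu(ax+bz)=z$ for $x\in\partial\sigma$ and $z\in D$. This map is semialgebraic. Topologically it is a product projection, with fibre $\nu^{-1}(0)=\sigma^\circ$.

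Call the components of $(S\cap U_\sigma)\setminus\sigma^\circ$ the \emph{sides} of $\sigma$.

\begin{lemma}\label{lem:normal}
We have $S\cap U_\sigma=\nu^{-1}(B)$. For each $t\in B$ there is a PL homeomorphism $h_t$ of $Q$, stratified homotopic to the identity, which carries $\nu^{-1}(t)$ onto $\sigma^\circ$ and carries the preimages under $\nu$ of the components of $B\setminus\{t\}$ onto the sides of $\sigma$.
\end{lemma}

\begin{proof}
The germ of $Q$ at a point of $\nu^{-1}(z)$ is PL homeomorphic to the product of $\R^{\dim\sigma}$ with the germ of $D$ at $z$. For $z\in B$ this is the germ of $Q$ at $\wh\sigma$. For other $z$ it splits off a factor $\R^{d+1}$. As $U_\sigma$ misses $|A|$ and $\nu^{-1}(B)$ is connected, the first claim follows.

In the coordinates $[-1,1]^k\times cK$, the set $D$ is a cone over $\lk\sigma$ with any $t\in B$ as vertex. Let $g_t\colon D\to D$ be the conical map which fixes $\lk\sigma$ and sends $t$ to $0$; it preserves $B$. Put $h_t(ax+bz)=ax+bg_t(z)$ on the closed star, and extend by the identity. Each $h_t$ is a PL homeomorphism fixing $|A|$ pointwise, so it preserves intrinsic dimension. Hence $s\mapsto h_{st}$ is a stratified homotopy from the identity to $h_t$. The remaining claims follow from $\nu\circ h_t=g_t\circ\nu$.
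\end{proof}

\subsection{Fingers}

\begin{lemma}\label{lem:fingers}
If there is an $\St$-dominating map $P\to Q$, then there is a PL one, $\phi$, such that for all $t\in B$ close to $0$ the set $Z_t=\phi^{-1}(\nu^{-1}(t))$ has the following properties.
\begin{enumerate}
\item $\dim Z_t\geq\dim\sigma$.
\item For each proper face $\tau$ of $\sigma$, and all $x$ in a dense subset of $\phi^{-1}(\tau^\circ)$,
\[
\dim_xZ_t-\dim_x\phi^{-1}(\tau^\circ)\geq\dim\sigma-\dim\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:approx} we may start with a PL map $\phi$ and change it by any stratified homotopy. Say that a map from a simplex $\delta$ to $B$ is \emph{crossing} if, in the coordinates of $B$, it is affine of rank $k$ and sends $\wh\delta$ to $0$. Such maps exist whenever $\dim\delta\geq k$. Their fibres over points close to $0$ have dimension $\dim\delta-k$.

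By (D2), $\phi^{-1}(S)$ contains a $d$-simplex. By Lemma~\ref{lem:move} we can make $\phi$ crossing on a smaller concentric simplex, which we call the \emph{initial finger}. This secures (1).

Next we treat the proper faces $\tau$ of $\sigma$, in order of increasing dimension. For each we construct finitely many simplices in $P$, the \emph{fingers at $\tau$}, which $\phi$ maps into $\tau\cup S$. We never change $\phi$ on an earlier finger.

Fix $\tau$. Triangulate $P$ so that the earlier fingers are subcomplexes, $\phi$ is affine on simplices, and each open simplex is mapped into an open simplex of $\Theta$. Consider the simplices $\rho$ which are maximal subject to $\phi(\rho^\circ)\sse\tau^\circ$. Their interiors are open in $\phi^{-1}(\tau^\circ)$ and have dense union there. Their open stars $U_\rho$ are pairwise disjoint, since the interior of a simplex spanned by two of them would also be mapped into $\tau^\circ$. No such $\rho$ lies in an earlier finger, because the image of that finger misses $\tau^\circ$. So the sets $U_\rho$ miss the earlier fingers, and we can work in each of them separately. Note that $\phi(U_\rho)\sse U_\tau$.

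Let $\beta$ be the component of $S\cap U_\tau$ containing $\sigma^\circ$. It is a branch at the points of $\tau^\circ$, and it contains $B$. By (D3) there is $\eta\in\lk\rho$ such that the interior of $\rho*\eta$ is mapped into $\beta$ and
\begin{equation}\label{eq:eta}
\dim\eta\geq d-\dim\tau-1\geq k .
\end{equation}
Let $E=\wh\rho*\lk\rho$. Let $L$ and $\eta'$ be the images of $\lk\rho$ and $\eta$ under the homothety with centre $\wh\rho$ and ratio $1/2$, and let $E_0$ be the closed region of $E$ between $L$ and $\lk\rho$. The interior of $\eta'$ is mapped into $\beta$. Apply Lemma~\ref{lem:move} to $\phi|_E$, with $O=E\setminus\lk\rho$ and $U=U_\tau$. We obtain a stratified homotopy $\psi_s$ ending in a PL map which is crossing on a simplex $\delta\sse\eta'$ with $\dim\delta=\dim\eta$.

The closed star of $\rho$ is the union of $\rho*L$ and $\partial\rho*E_0$. On each of these two joins put
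\begin{equation}\label{eq:join}
\phi_s(ax+bz)=a\,\phi(x)+b\,\psi_s(z).
\end{equation}
This makes sense because $\phi(x)\in\tau$ and $\psi_s(z)$ lies in the closed star of $\tau$. Since $\phi$ is affine on simplices, we have $\phi_0=\phi$, and $\phi_s=\phi$ on $\rho$ and on $\partial\rho*\lk\rho$. So we can put $\phi_s=\phi$ outside $U_\rho$. If $z\in O$ and $b>0$, then $\psi_s(z)\in U_\tau$, and so $\phi_s(ax+bz)$ has the same carrier in $\Theta$ as $\psi_s(z)$. Hence $\phi_s$ is stratified. The map $\phi_1$ is PL, being a join of PL maps. Replace $\phi$ by $\phi_1$, and declare $\rho*\delta$ a finger at $\tau$.

As $\tau\sse\partial\sigma$, formula \eqref{eq:join} gives $\nu(\phi(ax+bz))=\phi(z)\in B$ for $x\in\rho$, $z\in\delta$ and $b>0$. So the finger is indeed mapped into $\tau\cup S$. Furthermore $Z_t$ contains $(\rho*\delta_t)\setminus\rho$, where $\delta_t=\delta\cap\phi^{-1}(t)$. For $t$ close to $0$ and $x\in\rho^\circ$, inequality \eqref{eq:eta} now yields
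\[
\dim_xZ_t\geq\dim\rho+(\dim\eta-k)+1\geq\dim\rho+\dim\sigma-\dim\tau ,
\]
which is (2).
\end{proof}

\subsection{Adding one simplex}\label{ss:step}

\begin{proposition}\label{prop:step}
If there is an $\St$-dominating map $P\to Q$, then there is an $\St'$-dominating one.
\end{proposition}

\begin{proof}
Take $\phi$ as in Lemma~\ref{lem:fingers}. The map $\nu\circ\phi\colon\phi^{-1}(S\cap U_\sigma)\to B$ is continuous and semialgebraic. By Hardt's theorem \cite[Theorem~9.3.2]{BCR98}, such a map is a trivial fibration over each member of a finite semialgebraic partition of its target. So we can choose $t$, as close to $0$ as Lemma~\ref{lem:fingers} demands, with an open neighbourhood $V$ over which the map is topologically the projection $V\times Z_t\to V$.

Let $\psi=h_t\circ\phi$. This map is PL, so it satisfies (D1) for $\St'$. It is $\St$-dominating by Lemma~\ref{lem:basic}, and $\psi^{-1}(\sigma^\circ)=Z_t$. By Lemma~\ref{lem:normal} and the product structure,
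\begin{equation}\label{eq:trans}
\dim_x\psi^{-1}(\gamma)=\dim_x\psi^{-1}(S)=\dim_xZ_t+k\qquad\text{for all $x\in Z_t$ and all sides $\gamma$.}
\end{equation}

Condition (D2) holds for $\sigma^\circ$ by Lemma~\ref{lem:fingers}(1). As $S$ is connected, each component of $S\setminus\sigma^\circ$ contains a side, so (D2) holds for it by \eqref{eq:trans}. We check (D3) at a point $x$ by cases.
\begin{enumerate}[label=(\alph*)]
\item Case $\psi(x)\notin\sigma$. The germs of the stratum and of the branches at $\psi(x)$ are the same for $\St$ and $\St'$.
\item Case $\psi(x)\in\sigma^\circ$. The $\St'$-branches are the sides and the $\St$-branches. For a side, (D3) is \eqref{eq:trans}. For an $\St$-branch $\beta$, we have
\[
\dim_x\psi^{-1}(\beta)-\dim\beta\ \geq\ \dim_x\psi^{-1}(S)-d\ =\ \dim_xZ_t-\dim\sigma .
\]
\item Case $\psi(x)\in\tau^\circ$ for a proper face $\tau$ of $\sigma$. By Lemma~\ref{lem:basic}(1) we may take $x$ in the dense set of Lemma~\ref{lem:fingers}(2). The only $\St$-branch which changes is the component $\beta$ of $S\cap U_\tau$ containing $\sigma^\circ$. It is replaced by $\sigma^\circ$ and the components of $\beta\setminus\sigma^\circ$. For $\sigma^\circ$, (D3) is Lemma~\ref{lem:fingers}(2). Each component $\beta'$ of $\beta\setminus\sigma^\circ$ contains a side, since $\beta$ is connected. Applying \eqref{eq:trans} at points of $Z_t$ near $x$ gives $\dim_x\psi^{-1}(\beta')\geq\dim_xZ_t+k$, and (D3) for $\beta'$ follows from (D3) for $\sigma^\circ$.\qedhere
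\end{enumerate}
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:realisation}}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
Suppose there is an $\St(\Theta,A)$-dominating map. Adding the simplices of $\Theta\setminus A$ in order of dimension, we obtain from Proposition~\ref{prop:step} an $\St(\Theta,\Theta)$-dominating map $\phi$. By (D1) there are a triangulation $\Sigma$ of $P$ and a map $f\colon\Sigma\to\Theta$ with $\phi(\rho^\circ)\sse f(\rho)^\circ$. It is monotone by continuity and surjective by (D2). The branches at a point of $\tau^\circ$ are the open simplices $\tau'^\circ$ with $\tau'>\tau$, so $f$ is a p-morphism by (D3). This proves (b)$\Rightarrow$(d). Taking $A=\es$ and $\Theta$ arbitrary, it also proves (a)$\Rightarrow$(c).

As (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial, it remains to prove (d)$\Rightarrow$(a). Let $f\colon\Sigma\to\Theta$ be a surjective p-morphism and let $\phi=|f|$. Condition (D1) is clear. Lifting a maximal chain from $f(\rho)$ to $\tau'$ shows:
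\begin{equation}\label{eq:lift}
\begin{gathered}
\text{if $f(\rho)\leq\tau'$, there is $\rho'\geq\rho$ with $f(\rho')=\tau'$}\\
\text{and $\dim\rho'-\dim\rho\geq\dim\tau'-\dim f(\rho)$.}
\end{gathered}
\end{equation}
Let $S$ be an intrinsic stratum. For (D2), apply \eqref{eq:lift} to a simplex $\tau'$ of dimension $\dim S$ whose interior lies in $S$, and to a preimage $\rho$ of one of its vertices. For (D3) we may assume, by Lemma~\ref{lem:basic}(1), that $x\in\rho^\circ$ with $\rho$ maximal subject to $f(\rho)^\circ\sse S$. Then $\dim_x\phi^{-1}(S)=\dim\rho$. A branch $\beta$ at $\phi(x)$ contains the germ at $\phi(x)$ of some $\tau'^\circ$ with $\tau'>f(\rho)$ and $\dim\tau'=\dim\beta$. Take $\rho'$ as in \eqref{eq:lift}. The points of $\rho'^\circ$ near $x$ are mapped into $\beta$, and $\dim f(\rho)\leq\dim S$, so (D3) holds.
\end{proof}

\begin{corollary}\label{cor:dom}
If $P$ dominates $Q$, then $\Logic(P)\sse\Logic(Q)$, and $\Susp P$ dominates $\Susp Q$.
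\end{corollary}

\begin{proof}
The first claim follows from (c) and Proposition~\ref{prop:logic}(1). For the second, a surjective p-morphism $f$ between triangulations extends to one between their suspensions, by $v\mapsto v$ and $v*\rho\mapsto v*f(\rho)$ for each pole $v$.
\end{proof}

\subsection{End of proof of the Homotopy Criterion}\label{ss:endcrit}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:links}(1) we may work with links of simplices. Let $\tau$ be a simplex in a triangulation of $Q$.

Suppose $\Logic(\CC)\sse\Logic(Q)$. The formula $\chi({\uparrow}\tau)$ fails on $Q$, hence on a triangulation of some $P\in\CC$. By Proposition~\ref{prop:logic}(3), that triangulation has a simplex whose link maps p-morphically onto $\lk\tau$. This link dominates $\lk\tau$ by Theorem~\ref{thm:realisation}.

Conversely, suppose that $\lk\tau$ is dominated by $\lk\rho$, for a simplex $\rho$ in a triangulation of some $P\in\CC$. By Theorem~\ref{thm:realisation} and Proposition~\ref{prop:logic}(2), some subdivision $\Lambda$ of $\lk\rho$ maps p-morphically onto $\lk\tau$. The subdivision $\rho*\Lambda$ of the closed star of $\rho$ extends to a triangulation of $P$. In it, ${\uparrow}\rho$ maps p-morphically onto ${\uparrow}\tau$. So ${\uparrow}\tau$ validates $\Logic(\CC)$. If this holds for all $\tau$ in all triangulations, then $Q$ validates $\Logic(\CC)$.
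\end{proof}

Call a non-empty class $\KK$ of polyhedra \emph{saturated} if, whenever $L\in\KK$, every polyhedron dominated by a link of $\Susp L$ belongs to $\KK$.

\begin{corollary}\label{cor:classification}
The assignments
\[
\Lo\mapsto\KK_\Lo=\{L\mid\Susp L\vDash\Lo\},\qquad\KK\mapsto\Lo_\KK=\Logic\{\Susp L\mid L\in\KK\}
\]
are mutually inverse, inclusion-reversing bijections between the polyhedrally-complete intermediate logics and the saturated classes.
\end{corollary}

\begin{proof}
We claim that $\Susp M\vDash\Logic(\CC)$ if and only if $M$ is dominated by a link of a member of $\CC$. From left to right this is Theorem~\ref{thm:criterion}. Conversely, if a link $L$ of $P$ dominates $M$, then $\Logic(P)\sse\Logic(\Susp L)\sse\Logic(\Susp M)$, by Lemma~\ref{lem:links}(2), Theorem~\ref{thm:criterion} and Corollary~\ref{cor:dom}.

The claim shows that $\KK_\Lo$, which contains the empty polyhedron, is saturated, and that $\KK_{\Lo_\KK}=\KK$ for saturated $\KK$. Now let $\Lo=\Logic(\CC)$. Clearly $\Lo\sse\Lo_{\KK_\Lo}$. By the claim, all links of members of $\CC$ lie in $\KK_\Lo$. So each member of $\CC$ validates $\Lo_{\KK_\Lo}$ by Theorem~\ref{thm:criterion}, which is the reverse inclusion.
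\end{proof}

\section{Polyhedra with the same logic}\label{sec:invariance}

Call $P$ and $Q$ \emph{stratified homotopy equivalent} if there are continuous maps $\phi\colon P\to Q$ and $\psi\colon Q\to P$ which preserve intrinsic dimension, and whose composites are homotopic to the identities through maps preserving intrinsic dimension. This section proves two invariance theorems.

\begin{theorem}\label{thm:homotopy}
Stratified homotopy equivalent polyhedra have the same logic.
\end{theorem}

\begin{theorem}\label{thm:four}
Homeomorphic polyhedra of dimension at most $4$ have the same logic.
\end{theorem}

\subsection{Stratified homotopy equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
By symmetry and Corollary~\ref{cor:dom}, it suffices to show that $\phi$ is dominating. It sends each intrinsic stratum into one of the same dimension, which gives (D1). For a stratum $S$ of $Q$, the stratum containing $\psi(S)$ is sent into $S$, which gives (D2).

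By continuity, $\phi$ sends each branch at $x$ into a branch of the same dimension at $\phi(x)$. Write $\phi_*$ for the resulting map on branches. A map which is stratified homotopic to the identity induces a bijection on branches at every point: as in the proof of Lemma~\ref{lem:basic}(2), the induced map, read in a chart, is locally constant along the homotopy. So $\psi_*\phi_*$ at $x$ and $\phi_*\psi_*$ at $\phi(x)$ are bijections. It follows that $\psi_*$ at $\phi(x)$ is a bijection, and hence so is $\phi_*$ at $x$. Thus (D3) holds with equality.
\end{proof}

\subsection{Intrinsic dimension in dimension at most four}

\begin{lemma}\label{lem:recognise}
Let $K$ be a polyhedron of dimension at most $2$, and let $m\geq2$. If the germ of $\R\times\oc K$ at $(0,o)$ is homeomorphic to that of $\R^m$, then $K$ is a PL $(m-2)$-sphere. If it is homeomorphic to the germ of a closed half-space in $\R^m$ at a boundary point, then $K$ is a PL $(m-2)$-ball, and the boundary corresponds to $\R\times\oc(\partial K)$.
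\end{lemma}

\begin{proof}
Compute local homology at $(0,o)$ and at nearby points. In the first case $K$ is a homology $(m-2)$-manifold with the homology of a sphere. In the second it is an acyclic homology $(m-2)$-manifold with boundary. Polyhedral homology manifolds of dimension at most $2$ are PL manifolds, and the classification of these finishes the proof.
\end{proof}

\begin{lemma}\label{lem:idim}
Let $h\colon P\to Q$ be a homeomorphism between polyhedra of dimension at most $4$. If $\idim x\geq1$ and $\idim h(x)\geq1$, then $\idim x=\idim h(x)$.
\end{lemma}

\begin{proof}
We show for $j=4,3,2$ in turn that if one of the two numbers equals $j$, then so does the other. By symmetry let $\idim h(x)=j$. The previous cases give $\idim x\leq j$. Take neighbourhoods $\R\times\oc K$ of $x$ and $\R^j\times\oc G$ of $h(x)$, so that $\dim K\leq2$ and $\dim G\leq3-j$. We shall show that $K\cong S^{j-2}*G$, which implies $\idim x\geq j$.

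The intrinsic strata $g$ of the graph $G$ are points (those of valency other than two), open arcs and circles. The last two kinds occur only if $j=2$. In $\R^j\times\oc G$, the set $\{\idim\leq j\}$ is $\R^j\times\{o\}$. The components of the sets $\{\idim=i\}$ with $i>j$ correspond to the strata $g$, and have closures $\R^j\times\oc\,\overline g$.

All points of both neighbourhoods have positive intrinsic dimension. By the previous cases, $h$ therefore matches the germs of the sets $\{\idim=i\}$ for each $i>j$, and hence also their local components. This gives a partition of $K$ into a subpolyhedron $K_0$ and polyhedral sets $K_g$, such that $h$ carries the germs of $\R\times\oc K_0$ and $\R\times\oc\,\overline{K_g}$ to those of $\R^j\times\{o\}$ and $\R^j\times\oc\,\overline g$. Each $\overline g$ is a point, an arc or a circle, so all these germs are Euclidean spaces or half-spaces. By Lemma~\ref{lem:recognise}, $K_0$ is a PL $(j-2)$-sphere, and the following hold.
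\begin{itemize}
\item If $g$ is a point, $\overline{K_g}$ is a PL ball with boundary $K_0$.
\item If $g$ is an arc with distinct ends $u,v$, then $\overline{K_g}$ is a disc with boundary $\overline{K_u}\cup\overline{K_v}$.
\item If $g$ is an arc with both ends at $u$, then $\overline{K_g}$ is a $2$-sphere, and $\overline{K_g}\setminus K_g$ is the arc $\overline{K_u}$.
\item If $g$ is a circle, $\overline{K_g}$ is a $2$-sphere, and $\overline{K_g}\setminus K_g$ is the two-point set $K_0$.
\end{itemize}
A PL homeomorphism between the boundaries of two balls extends over the balls. One between arcs, or pairs of points, in two $2$-spheres extends over the spheres. So the identity of $K_0$ extends to compatible PL homeomorphisms $\overline{K_g}\to K_0*\overline g$, first for the points $g$ and then for the other strata. Together they give $K\cong K_0*G$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:four}}

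\begin{lemma}\label{lem:homeo}
If a homeomorphism $h\colon P\to Q$ satisfies \textup{(D1)} for some stratification of $Q$, then $\Logic(P)\sse\Logic(Q)$.
\end{lemma}

\begin{proof}
Dimension is a topological invariant, so (D2) and (D3) hold with equality. Apply Theorem~\ref{thm:realisation} and Corollary~\ref{cor:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $h\colon P\to Q$ be a homeomorphism. Let $A$ be the finite set of those $q\in Q$ with $\idim q=0$ or $\idim h^{-1}(q)=0$, and take a triangulation $\Theta$ having these points as vertices. By Lemma~\ref{lem:idim}, the preimage of a stratum of $\St(\Theta,A)$ is a point or a component of a set $\{x\notin h^{-1}(A)\mid\idim x=i\}$. It is therefore polyhedral. Lemma~\ref{lem:homeo} gives $\Logic(P)\sse\Logic(Q)$, and the other inclusion is symmetric.
\end{proof}

\section{Polyhedra with different logics}\label{sec:separation}

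Fix $m\geq3$. Let $N$ be a connected orientable polyhedral homology $m$-manifold without boundary; that is, the link of each point has the integral homology of $S^{m-1}$. Choose a triangulation of $N$ with an $m$-simplex $\Delta$ lying in the interior of a PL $m$-ball in $N$, and put $N_0=N\setminus\Delta^\circ$. On each of the $m+1$ facets of $\Delta$ erect two \emph{fins}, each a cone over that facet with a new vertex of its own. Define
\[
L(N)=N_0\cup(\text{the $2m+2$ fins}),\qquad X(N)=\Susp L(N).
\]
The polyhedron $X(N)$ has dimension $m+1$. We use the same letter $\Delta$ for the simplices chosen in different $N$. The results below hold for all choices.

\begin{theorem}\label{thm:degree}
Let $M$ and $N$ be closed connected orientable PL $m$-manifolds. Then $\Logic(X(M))\sse\Logic(X(N))$ if and only if there is a continuous map $M\to N$ of degree $\pm1$.
\end{theorem}

\begin{corollary}
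Let $M$ and $N$ be closed simply connected PL $m$-manifolds. Then $X(M)$ and $X(N)$ have the same logic if and only if $M$ and $N$ are homotopy equivalent.
\end{corollary}

\begin{proof}
Homotopy equivalences have degree $\pm1$. Conversely, maps of degree $\pm1$ are surjective on homology, by Poincar\'e duality. If they exist in both directions, then they are bijective on homology, since a surjective endomorphism of a finitely generated abelian group is injective. Now apply Whitehead's theorem.
\end{proof}

The same construction shows that Theorem~\ref{thm:four} is sharp.

\begin{theorem}\label{thm:five}
For every $n\geq5$ there are homeomorphic $n$-dimensional polyhedra $P$ and $Q$ with $\Logic(Q)\subsetneq\Logic(P)$.
\end{theorem}

\subsection{The fins force the degree}

\begin{lemma}\label{lem:rigid}
Let $M$ and $N$ be homology $m$-manifolds as above, and let $v\in N\setminus\Delta$. If $\Logic(X(M))\sse\Logic(X(N))$, then there is a continuous map $M\to N$ of degree $\pm1$ under which $v$ has finitely many preimages.
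\end{lemma}

\begin{proof}
Triangulate $L(N)$ by $\Theta$, with $v$ a vertex. Since $L(N)$ is a link of $X(N)$, Theorems~\ref{thm:criterion} and~\ref{thm:realisation} give a link $K$ of $X(M)$, a triangulation $\Sigma$ of $K$ and a surjective p-morphism $f\colon\Sigma\to\Theta$. Let $\phi=|f|$. As $\dim K\geq m$, it is the link of a point of $X(M)$. So either $K\cong L(M)$, or $K$ is the suspension of the link of a point $y\in L(M)$.

Call a simplex \emph{forked} if its link has at least three components. The \emph{seam} of a triangulated polyhedron is the union of its forked simplices, and its \emph{sheets} are the components of the complement of the seam. In $L(N)$, the link of a simplex of dimension less than $m-1$ is connected. The link of an $(m-1)$-simplex has three points if the simplex lies in $\partial\Delta$, and at most two otherwise. So the seam is $\partial\Delta$, and there are $2m+3$ sheets: the \emph{main sheet} $N\setminus\Delta$, and one for each fin. The same holds for $L(M)$.

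Suppose $f(\rho)$ is a face of a forked simplex $\tau$. Choose $\rho'\geq\rho$ maximal with $f(\rho')=\tau$. Then $f$ maps ${\Uparrow}\rho'$ onto the three-element antichain ${\Uparrow}\tau$, so $\rho'$ is forked. Thus the preimage of the seam lies in the seam, and $\phi$ maps each sheet of $K$ into a sheet of $L(N)$. Every sheet of $L(N)$ is reached in this way. Indeed, it contains the interior of a maximal simplex of $\Theta$, which is the image of a maximal simplex of $\Sigma$.

So $K$ has at least $2m+3$ sheets. If $K$ were the suspension of the link of $y\in L(M)$, its seam would be the suspension of the link of $y$ in $\partial\Delta$, or empty for $y\notin\partial\Delta$. It would have one sheet for each sheet of $L(M)$ whose closure contains $y$. Since $y$ lies in at most $m$ facets of $\Delta$, there are at most $2m+1$ of these. Hence we may take $K=L(M)$, and $\phi$ induces a bijection on sheets.

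Let $\Phi$ be a facet of $\Delta$ in $L(N)$. Take a forked simplex $\tau\sse\Phi$, and a simplex $\rho'$ maximal with $f(\rho')=\tau$. It is forked, so it lies in a facet $\Phi'$ of $\Delta$ in $L(M)$, and the three sheets at $\Phi'$ are sent to the three sheets at $\Phi$. Different facets have different triples of sheets, so $\Phi\mapsto\Phi'$ is a bijection. Only the main sheet belongs to all triples. It follows that the main sheet goes to the main sheet, and the two fins on $\Phi'$ go to the two fins on $\Phi$. Taking closures, we get $\phi(M_0)\sse N_0$ and, since $\Phi$ is the intersection of its fins, $\phi(\Phi')\sse\Phi$.

Let $\alpha$ be the simplicial isomorphism between the two copies of $\partial\Delta$ with $\alpha(\Phi')=\Phi$ for all $\Phi$. For $x\in\partial\Delta$ the points $\phi(x)$ and $\alpha(x)$ lie in a common facet. So $\phi|_{\partial\Delta}$ is homotopic to $\alpha$ and has degree $\pm1$. Extend $\phi|_{M_0}$ conically over $\Delta$. The resulting map $M\to N$ has degree $\pm1$, as one sees at the barycentre of $\Delta$. Finally, $v$ is a vertex of an $m$-simplex, so by \eqref{eq:lift} every $\rho$ with $f(\rho)=v$ is a vertex. Hence $v$ has finitely many preimages.
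\end{proof}

\subsection{End of proof of Theorem~\ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
One direction is Lemma~\ref{lem:rigid}. Conversely, let $g\colon M\to N$ have degree $\pm1$. By a theorem of Hopf \cite[Theorem~4.1]{Eps66}, after a homotopy some point $y\in N$ has exactly one preimage $x$. Composing with homeomorphisms of $M$ and $N$, we may assume that $x$ and $y$ are the barycentres of the two copies of $\Delta$, and that $g(\Delta)\sse\Delta$. Following $g$ by the radial retraction of $N\setminus\{y\}$ onto $N_0$ gives a map
\[
\phi\colon(M_0,\partial\Delta)\to(N_0,\partial\Delta)
\]
of degree $\pm1$ on $\partial\Delta$. Maps of spheres of equal degree are homotopic. So by homotopy extension we can make $\phi$ a simplicial isomorphism on $\partial\Delta$. Pushing along a collar of $\partial\Delta$ in $N_0$, by an amount which vanishes exactly on $\partial\Delta\sse M_0$, we also arrange that $\phi(M\setminus\Delta)\sse N\setminus\Delta$. Now extend $\phi$ by a simplicial isomorphism of the fins.

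Stratify $L(N)$ by taking for $A$ the complex of the fins and their faces. The only other stratum is $N\setminus\Delta$, and it has exactly one branch at each point of $\partial\Delta$. The preimage of every stratum, and locally of every branch, is its counterpart in $L(M)$. So $\phi$ satisfies (D1)--(D3). By Theorem~\ref{thm:realisation}, $L(M)$ dominates $L(N)$, and Corollary~\ref{cor:dom} gives $\Logic(X(M))\sse\Logic(X(N))$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:five}}

We use three classical results of geometric topology.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item The double suspension of a closed PL manifold with the integral homology of a sphere is homeomorphic to a sphere.
\item For $n\geq4$, a topological $(n-1)$-sphere in $S^n$ which is locally flat outside a finite set is locally flat.
\item The closure of each complementary component of a locally flat $(n-1)$-sphere in $S^n$ is an $n$-ball bounded by that sphere.
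\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the theorem of Cannon and Edwards; see \cite{Can79}. Part (2) is due to Chernavskii \cite{Che66} and Kirby \cite{Kir68}, and part (3) to Brown \cite{Bro60,Bro62}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $m=n-1$. Take a closed PL $(m-1)$-manifold $H$ which has the homology of a sphere and is not simply connected. For instance, let $W$ be the Poincar\'e homology $3$-sphere with an open ball removed, and let $H=\partial(W\times[0,1]^{m-3})$. This bounds an acyclic manifold and retracts onto $W$. Then $N=\Susp H$ is a connected orientable homology $m$-manifold. Put
\[
P=X(S^m),\qquad Q=X(N).
\]

We first show that $P$ and $Q$ are homeomorphic. By Theorem~\ref{thm:classical}(1), $\Susp N$ is a topological $n$-sphere. The sphere $\partial\Delta$ is bicollared in $N$, so the $(n-1)$-sphere $\Susp\partial\Delta$ is locally flat in $\Susp N$ away from the two poles. By parts (2) and (3), $\Susp N_0$ is a topological $n$-ball with boundary $\Susp\partial\Delta$. The same is true with $S^m$ in place of $N$. The simplicial identification of the two boundaries extends over the two balls by coning, and over the suspended fins simplicially. This is a homeomorphism $h\colon Q\to P$.

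Stratify $P$ by taking for $A$ the suspended complex of fins. The only other stratum is the interior of the PL ball $\Susp(S^m\setminus\Delta^\circ)$. The preimages of all these strata under $h$ are polyhedral, so $\Logic(Q)\sse\Logic(P)$ by Lemma~\ref{lem:homeo}.

Suppose that also $\Logic(P)\sse\Logic(Q)$, and let $v$ be a pole of $N=\Susp H$. Lemma~\ref{lem:rigid} gives a map $S^m\to N$ of degree $\pm1$ with finite fibre over $v$. Its degree is the sum of the local degrees at the points of this fibre. A punctured conical neighbourhood of $v$ deformation retracts onto $H$, so each local degree is the degree of a map $S^{m-1}\to H$. Such a map lifts to the universal cover of $H$. Its degree is therefore $0$ if $\pi_1(H)$ is infinite, and a multiple of the order of $\pi_1(H)$ otherwise. As $\pi_1(H)$ is non-trivial, the sum cannot be $\pm1$. This contradiction shows that the inclusion is strict.
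\end{proof}

\end{document}
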